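\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm, enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathrm{d}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\rank}{rank}

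\title[It\^o rough paths and entropy]{It\^o c\`adl\`ag rough paths in Hilbert spaces\\ and von Neumann entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We show that the It\^o lift of a Hilbert space valued semimartingale is a c\`adl\`ag rough path for the projective tensor norm if and only if its quadratic variation has finite von Neumann entropy. The proof rests on a deterministic estimate for the trace norm of L\'evy's area, which also gives a two-sided, dimension-free Burkholder-Davis-Gundy inequality. For continuous semimartingales, the same condition is necessary and sufficient for all stochastic differential equations with smooth bounded coefficients to have continuous flows.
\end{abstract}

\maketitle

\section{Introduction}

Lyons~\cite{Lyons1998} formulated rough path theory in Banach spaces, and the theory has since been extended to paths with jumps~\cite{Friz2017,Friz2018,Chevyrev2019}. To apply it to a stochastic process, one has to know that the process lifts to a rough path. For semimartingales in $\R^d$ this is always the case. The continuous case is treated in~\cite{Coutin2005,Friz2008}, and the c\`adl\`ag case by Chevyrev and Friz~\cite{Chevyrev2019}, Friz and Zhang~\cite{Friz2018} and Liu and Pr\"omel~\cite{Liu2018}; see~\cite{Kovac2019,Friz2023} for refined estimates. Liu and Pr\"omel observe that their deterministic criterion remains valid in Banach spaces, but restrict their examples to finite dimensions.

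For a semimartingale $X$ in a Hilbert space $H$, the iterated It\^o integral
\begin{equation}\label{eq:lift}
  \XX_{s,t}=\int_{(s,t]}(X_{u-}-X_s)\otimes \dd X_u
\end{equation}
exists as a Hilbert-Schmidt operator. This is not enough for the pathwise solution of a general equation $\dd Y=f(Y)\d X$. The solution theory applies the bilinear map $f'f$ to $\XX$, and an arbitrary bounded bilinear map acts only on the projective tensor product, which is the space of trace class operators. Ledoux, Lyons and Qian~\cite{Ledoux2002} studied the role of the tensor norm for Wiener processes in Banach spaces. They gave a sufficient condition for a lift, called exactness, and used it to construct flows; see also Dereich~\cite{Dereich2010}. To our knowledge, no necessary and sufficient condition on the covariance has been available, even for Wiener processes in a Hilbert space.

We give such a condition for all Hilbert space valued semimartingales. Let $Q_T$ be the operator quadratic variation of $X$ and let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues. Theorem~\ref{thm:semimartingales} states that, up to a null set,
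\begin{equation*}
  (X,\XX)\text{ is a rough path for the projective norm}
  \quad\Longleftrightarrow\quad
  \sum_{j}\lambda_j\log\frac1{\lambda_j}<\infty .
\end{equation*}
Where the series diverges, already the single operator $\XX_{0,T}$ fails to be of trace class. For local martingales, the squared rough path norm and the entropy of $Q_T$ have equivalent moments, with constants that do not depend on the dimension. To leading order, the expected trace norm of L\'evy's area is the expected entropy divided by $\pi$ (Theorem~\ref{thm:bdg}). For L\'evy processes the criterion becomes an integral test on the characteristics (Corollary~\ref{cor:levy}). It also decides a question that does not mention rough paths: a continuous semimartingale generates continuous flows for all equations with smooth bounded coefficients exactly when its entropy is finite (Theorem~\ref{thm:flows}).

The space of trace class operators is not a UMD space, so the usual vector valued martingale inequalities do not apply. We work with determinants instead. For a skew-symmetric matrix $A$, the integral $\int_0^\infty\log\det(1+zA)\,z^{-2}\d z$ is $\pi/2$ times the trace norm. For a positive matrix, the same integral over $[1,\infty)$ is essentially the entropy. Since the increments of~\eqref{eq:lift} have rank one, the determinants can be followed step by step along the path. This leads to a deterministic comparison of the two quantities, Theorem~\ref{thm:pathwise}, from which all other results are derived.

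\smallskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:definitions} introduces rough paths over a Hilbert space and the entropy. Section~\ref{sec:construction} proves the deterministic estimate and applies it to martingales, semimartingales, L\'evy processes and flows.

\section{C\`adl\`ag rough paths over a Hilbert space and entropy}\label{sec:definitions}

Let $H$ be a separable real Hilbert space. We identify $x\otimes y$ with the operator $v\mapsto\langle y,v\rangle x$ and put $x\wedge y:=\frac12(x\otimes y-y\otimes x)$. If $Z$ is a compact operator with singular values $s_j(Z)$, then $|Z|_r:=(\sum_j s_j(Z)^r)^{1/r}\in[0,\infty]$, and $|Z|_\infty$ is the operator norm. We write $\cS_1$ for the trace class and $\cS_2$ for the Hilbert-Schmidt class. Recall that $\cS_1$ is the projective tensor product of $H$ with itself: every bounded bilinear map from $H\times H$ to a Banach space extends to a bounded linear map on $\cS_1$.

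Fix $T>0$, let $\Delta_T:=\{(s,t):0\le s\le t\le T\}$ and $X_{s,t}:=X_t-X_s$. For $X\colon[0,T]\to H$ and $\XX\colon\Delta_T\to\cS_2$ we set
\begin{equation*}
  \|X\|_{p\var}:=\sup_{\cP}\Big(\sum_{[s,t]\in\cP}|X_{s,t}|^p\Big)^{1/p},\qquad
  \|\XX\|_{p/2\var}:=\sup_{\cP}\Big(\sum_{[s,t]\in\cP}|\XX_{s,t}|_1^{p/2}\Big)^{2/p},
\end{equation*}
where $\cP$ runs through the partitions of $[0,T]$. The next definition is that of~\cite{Friz2017}, with the trace norm on the second level.

\begin{definition}\label{def:rough path}
  Let $p\in(2,3)$. A pair $\X=(X,\XX)$ with $\XX\colon\Delta_T\to\cS_1$ is a \emph{c\`adl\`ag rough path} over $H$, written $\X\in\mathcal W^p([0,T];H)$, if
  \begin{enumerate}[leftmargin=0.8cm]
    \item $\XX_{s,t}=\XX_{s,u}+\XX_{u,t}+X_{s,u}\otimes X_{u,t}$ for $s\le u\le t$,
    \item $t\mapsto(X_t,\XX_{0,t})$ is c\`adl\`ag in $H\times\cS_1$,
    \item $\|\X\|_{p\var}:=\|X\|_{p\var}+\|\XX\|_{p/2\var}^{1/2}<\infty$.
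  \end{enumerate}
\end{definition}

Given (1) and (3), it is enough to check (2) with $\cS_2$ in place of $\cS_1$. Indeed, $t\mapsto\XX_{0,t}$ then has finite $p$-variation in $\cS_1$, hence one-sided limits in $\cS_1$, and these agree with the limits in $\cS_2$.

\begin{definition}\label{def:entropy}
  Let $Q$ be a positive semidefinite trace class operator with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Its \emph{entropy} is
  \begin{equation*}
    \Ent(Q):=\sum_{j\ge1}\lambda_j(1+\log j)\in[0,\infty].
  \end{equation*}
\end{definition}

In terms of the tails of the spectrum,
\begin{equation}\label{eq:tails}
  \Ent(Q)=\tr Q+\int_1^\infty\theta_s(Q)\,\frac{\dd s}{s},\qquad
  \theta_s(Q):=\sum_{j>s}\lambda_j=\min_{\rank P\le s}\tr\big((1-P)Q\big),
\end{equation}
where the minimum is over orthogonal projections. The name is justified by part~(3) of the following lemma. Throughout, $(P_N)$ is an increasing sequence of finite rank orthogonal projections converging strongly to the identity, and $P_N^\perp:=1-P_N$.

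\begin{lemma}\label{lem:entropy}
  Let $Q,Q'$ be positive semidefinite and of trace class.
  \begin{enumerate}[leftmargin=0.8cm]
    \item $\Ent$ is lower semicontinuous for the trace norm, and
    \begin{equation*}
      \Ent(Q)+\Ent(Q')\le\Ent(Q+Q')\le\Ent(Q)+\Ent(Q')+\tr(Q+Q').
    \end{equation*}
    \item $\Ent(P_NQP_N)\uparrow\Ent(Q)$. If $\Ent(Q)<\infty$, then $\Ent(Q)\ge\Ent(P_N^\perp QP_N^\perp)\to0$.
    \item For $\eps>0$, the von Neumann entropy $S(Q):=\sum_j\lambda_j\log(\tr Q/\lambda_j)$ satisfies
    \begin{equation*}
      \Ent(Q)-\tr Q\le S(Q)\le(1+\eps)\Ent(Q)+C_\eps\tr Q.
    \end{equation*}
  \end{enumerate}
\end{lemma}

\begin{proof}
  By~\eqref{eq:tails}, $\theta_s$ is superadditive and $1$-Lipschitz for the trace norm, and $\theta_{2s}(Q+Q')\le\theta_s(Q)+\theta_s(Q')$. Integration in $s$ gives (1). Compression by a projection does not increase any eigenvalue, so (2) follows by monotone and dominated convergence. For (3), normalize $\tr Q=1$ and use $\lambda_j\le1/j$ together with
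  \begin{equation}\label{eq:gibbs}
    \lambda\log(1/\lambda)\le(1+\eps)\lambda\log j+j^{-1-\eps},\qquad\lambda>0,
  \end{equation}
  which is a consequence of $\log u\le u$.
\end{proof}

Further conventions: $C$ denotes a constant that may change from line to line, and $a\lesssim b$ means $a\le Cb$. Dependence on parameters is shown by subscripts. Unless stated otherwise, constants do not depend on the dimension or on the number of time steps. Projections are always orthogonal. We use the Burkholder-Davis-Gundy (BDG) inequality for Hilbert space valued local martingales, with exponents in $[1,\infty)$, whose constants depend only on the exponent~\cite{Marinelli2016}.

\section{Construction of It\^o rough paths}\label{sec:construction}

We begin with a deterministic comparison between area and entropy. The subsections below apply it to stochastic processes.
\smallskip

Let $x_0=0,x_1,\dots,x_n$ be points of $\R^d$, with increments $\xi_k:=x_k-x_{k-1}$. For $j\le k$ define
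\begin{equation*}
  A_{j,k}:=\sum_{j<i\le k}x_{j,i-1}\wedge\xi_i,\qquad Q_k:=\sum_{i\le k}\xi_i\otimes\xi_i,\qquad
  \Lambda_k:=\max_{i\le k}\big(|x_i|^2+\tr Q_i+|A_i|_2\big),
\end{equation*}
where $A_i:=A_{0,i}$. Since $A_{i,k}=A_{i,j}+A_{j,k}+x_{i,j}\wedge x_{j,k}$, the formula
\begin{equation*}
  \rho_r(j,k):=\max\big\{|x_{j,k}|,\,|A_{j,k}|_r^{1/2}\big\},\qquad r\in\{1,2\},
\end{equation*}
extends to a pseudo-metric on $\{0,\dots,n\}$. Its $p$-variation $V_{p,r}$ is the maximum of $(\sum_i\rho_r(k_{i-1},k_i)^p)^{1/p}$ over all increasing sequences $(k_i)$.

\begin{theorem}\label{thm:pathwise}
  For every $\alpha\in[0,1/2]$ there are vectors $h_k^\alpha$, given by Borel functions of $x_0,\dots,x_k$ and satisfying $|h_k^\alpha|\le3\Lambda_k^{1/2}$, such that $N^\alpha:=\sum_{k=1}^n\langle h^\alpha_{k-1},\xi_k\rangle$ has the following properties. If $\alpha>0$, then
  \begin{equation}\label{eq:upper}
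    \pi|A_n|_1\le(1+2\alpha)^3\Ent(Q_n)+N^\alpha+C_\alpha\Lambda_n.
  \end{equation}
  If $p>2$, $r\in\{1,2\}$ and $\gamma>\max\{r,p/2\}$, then
  \begin{equation}\label{eq:lower}
    \pi|A_n|_1\ge\frac1\gamma\Ent(Q_n)+N^0-C_{p,\gamma}\,\Lambda_n\log\Big(2+\frac{V_{p,r}^2}{\Lambda_n}\Big),
  \end{equation}
  where the last term is read as zero if $\Lambda_n=0$.
\end{theorem}

The form of these inequalities, with a martingale transform as the error term, is that of the pathwise BDG inequalities of Beiglb\"ock and Siorpaes~\cite{Beiglbock2015}. Determinants are a classical tool for operators with trace class real part, see~\cite{Gohberg1970}, and telescoping $\log\det(1+zQ_k)$ is a standard device in online regression, see~\cite[Chapter~11]{CesaBianchi2006}. The proof needs two lemmas. In the first one, the integral bound in~(2) allows us to sum the second order errors over all values of $z$.

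\begin{lemma}\label{lem:resolvent}
  Let $x\in\R^d$ and $B=A+R$, where $A$ is skew-symmetric and $R$ is symmetric with $R\ge\frac12x\otimes x$. For $z>0$ the inverse $G(z):=(1+zB)^{-1}$ exists, and for all $v\in\R^d$:
  \begin{enumerate}[leftmargin=0.8cm]
    \item $|G(z)v|^2\le\langle G(z)v,v\rangle\le\langle(1+zR)^{-1}v,v\rangle\le|v|^2$,
    \item $|G(z)x|^2\le1/(2z)$ and $\int_0^\infty\langle G(z)x,v\rangle^2\d z\le\pi|v|^2$,
    \item $0\le\log\det(1+zB)-\frac12\sum_j\log\big(1+z^2s_j(A)^2\big)\le\log\det(1+zR)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The symmetric part of $1+zB$ is positive definite, so $G(z)$ exists and $\det(1+zB)>0$. For $w:=G(z)v$ we have
  \begin{equation}\label{eq:energy}
    \langle w,v\rangle=\langle(1+zR)w,w\rangle\ge|w|^2+\tfrac z2\langle x,w\rangle^2 .
  \end{equation}
  This and the Cauchy-Schwarz inequality $\langle w,v\rangle^2\le\langle(1+zR)w,w\rangle\langle(1+zR)^{-1}v,v\rangle$ prove (1).

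  By~\eqref{eq:energy}, $\frac z2\langle x,G(z)v\rangle^2\le|w||v|-|w|^2\le|v|^2/4$. The same holds for $B^*$ and $G(z)^*$, which is the first claim in (2). Next, put $u(s):=e^{-sB^*}v$ and $g(s):=\langle x,u(s)\rangle$. Then $\frac{\dd}{\dd s}|u|^2=-2\langle Ru,u\rangle\le-g^2$, so that $\int_0^\infty g^2\le|v|^2$. With $\lambda=1/z$ we have $\langle G(z)x,v\rangle=\lambda\int_0^\infty e^{-\lambda s}g(s)\d s$. Hilbert's integral inequality gives
  \begin{equation*}
    \int_0^\infty\langle G(z)x,v\rangle^2\d z=\int_0^\infty\!\!\int_0^\infty\frac{g(s)g(t)}{s+t}\d s\d t\le\pi|v|^2 .
  \end{equation*}

  For (3), note that $\det(1+zA)=\prod_j(1+z^2s_j(A)^2)^{1/2}$. For $t\in[0,1]$, the derivative of $\log\det(1+zA+tzR)$ in $t$ is $z\tr((1+zA+tzR)^{-1}R)$. By (1), applied to $A+tR$ with $x=0$, it lies between $0$ and $z\tr((1+tzR)^{-1}R)$. Now integrate in $t$.
\end{proof}

The second lemma says that a single subspace of controlled dimension almost contains the ranges of the iterated integrals at all times.

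\begin{lemma}\label{lem:subspace}
  Let $p>2$, $r\in\{1,2\}$, $\gamma>\max\{r,p/2\}$ and $W\ge V_{p,r}^2$. Set $B_k:=A_k+\frac12x_k\otimes x_k$. For every $\delta\in(0,W]$ there is a projection $P$ with
  \begin{equation*}
    \rank P\le C_{p,\gamma}(W/\delta)^\gamma\qquad\text{and}\qquad\max_{k\le n}|(1-P)B_k|_\infty\le\delta .
  \end{equation*}
\end{lemma}

\begin{proof}
  By scaling we may take $W=1$. Put $\kappa:=\max\{r,p/2\}$ and let $\eta\in(0,1]$. Define $k_0:=0$ and let $k_{i+1}$ be the first $k>k_i$ with $\rho_r(k_i,k)^2>\eta$. The construction stops at some $k_J$ with $J\le\eta^{-p/2}$. Call $(k_{i2^l},k_{(i+1)2^l})$ a block of level $l$ if $(i+1)2^l\le J$. There are at most $C_p\log(2/\eta)$ levels.

  Let $P$ be the projection onto the span of $x_{k_1},\dots,x_{k_J}$ and, for every block $(j,k)$, of the left singular vectors of $A_{j,k}$ with singular value larger than $\eta$. A block contributes at most $(|A_{j,k}|_r/\eta)^\kappa\le\eta^{-\kappa}\rho_r(j,k)^{2\kappa}$ vectors. Since $2\kappa\ge p$ and $V_{p,r}\le1$, each level contributes at most $\eta^{-\kappa}$ vectors. Hence $\rank P\lesssim_p\eta^{-\kappa}\log(2/\eta)$.

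  For $j\le k$ we have
  \begin{equation*}
    B_k-B_j=A_{j,k}+\tfrac12x_{j,k}\otimes x_{j,k}+x_j\otimes x_{j,k}.
  \end{equation*}
  If $(j,k)$ is a block, then $1-P$ annihilates $x_j$ and $x_k$, so $|(1-P)(B_k-B_j)|_\infty\le\eta$. If $k_i$ is the last selected index not exceeding $k$, then $|(1-P)(B_k-B_{k_i})|_\infty\le3\eta/2$. The interval $[0,k_i]$ is a union of consecutive blocks, at most one of each level. Thus $|(1-P)B_k|_\infty\lesssim_p\eta\log(2/\eta)$ for all $k$. It remains to choose $\kappa'\in(\kappa,\gamma)$ and $\eta=c\,\delta^{\gamma/\kappa'}$ with a small $c=c_{p,\gamma}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pathwise}]
  Fix $\alpha\in[0,1/2]$, put $\beta:=\frac12+\alpha$, and define
  \begin{equation*}
    B_k:=A_k+\tfrac12x_k\otimes x_k+\alpha Q_k,\qquad G_k(z):=(1+zB_k)^{-1},\qquad L_k(z):=\log\det(1+zB_k).
  \end{equation*}
  Lemma~\ref{lem:resolvent} applies to $B_k$ and $x_k$. We set
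  \begin{equation*}
    h_k^\alpha:=2\int_{1/\Lambda_k}^\infty G_k(z)x_k\,\frac{\dd z}{z},
  \end{equation*}
  with $h_k^\alpha:=0$ if $\Lambda_k=0$. Then $|h_k^\alpha|\le2\sqrt{2\Lambda_k}$ by Lemma~\ref{lem:resolvent}(2). All terms in~\eqref{eq:upper} and~\eqref{eq:lower} are homogeneous of degree two in the path, so we may assume $\Lambda_n=1$.

  \textit{1. One increment.} Write $\ell_k:=L_k-L_{k-1}$, $y:=z|\xi_k|^2$ and
  \begin{equation*}
    a_k:=z\langle G_{k-1}x_{k-1},\xi_k\rangle,\qquad b_k:=z\langle G_{k-1}\xi_k,\xi_k\rangle\1_{\{y\le1/4\}} .
  \end{equation*}
  By Lemma~\ref{lem:resolvent}, $|a_k|\le\sqrt{y/2}$ and $0\le b_k\le y$. The increment
  \begin{equation*}
    B_k-B_{k-1}=(x_{k-1}+\beta\xi_k)\otimes\xi_k=(x_k-(1-\beta)\xi_k)\otimes\xi_k
  \end{equation*}
  has rank at most one. Therefore
  \begin{equation*}
    e^{\ell_k}=1+a_k+\beta z\langle G_{k-1}\xi_k,\xi_k\rangle,\qquad
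    e^{-\ell_k}=1-z\langle G_kx_k,\xi_k\rangle+(1-\beta)z\langle G_k\xi_k,\xi_k\rangle .
  \end{equation*}
  Both expressions are at most $1+\sqrt y+y$, so $|\ell_k|\le2\sqrt y$. If $y>1/4$, this gives $|\ell_k-a_k-\beta b_k|\le3\sqrt y$. If $y\le1/4$, then $\ell_k=\log(1+a_k+\beta b_k)$ with $a_k+\beta b_k\ge-1/2$, and so $|\ell_k-a_k-\beta b_k|\le2a_k^2+2y^2$. Since $\int_0^\infty a_k^2z^{-2}\d z\le\pi|\xi_k|^2$ by Lemma~\ref{lem:resolvent}(2), we obtain
  \begin{equation}\label{eq:one step}
    \int_0^\infty|\ell_k-a_k-\beta b_k|\,\frac{\dd z}{z^2}\le19|\xi_k|^2 .
  \end{equation}

  \textit{2. Summation.} For $z>1$ let $\sigma=\sigma(z)$ be the first $k$ with $\Lambda_k>1/z$. Then $1\le\sigma\le n$, and $k>\sigma$ is equivalent to $z>1/\Lambda_{k-1}$. Lemma~\ref{lem:resolvent}(3) gives $L_{\sigma-1}\le\frac12z^2\Lambda_{\sigma-1}^2+\frac12z\Lambda_{\sigma-1}\le1$. Hence
  \begin{equation*}
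    0\le L_\sigma\le1+2\sqrt z,\qquad 0\le\sum_{k\le\sigma}b_k\le z\tr Q_{\sigma-1}+\tfrac14\le\tfrac54 .
  \end{equation*}
  Moreover, $2\int_1^\infty\sum_{k>\sigma}a_k\,z^{-2}\d z=N^\alpha$. We integrate $L_n=L_\sigma+\sum_{k>\sigma}\ell_k$ and use~\eqref{eq:one step} to get
  \begin{equation}\label{eq:master}
    \bigg|2\int_1^\infty L_n\,\frac{\dd z}{z^2}-N^\alpha-(1+2\alpha)D\bigg|\le C,\qquad
    D:=\int_1^\infty\sum_{k=1}^nb_k\,\frac{\dd z}{z^2}.
  \end{equation}
  Since $\int_0^\infty\log(1+z^2s^2)z^{-2}\d z=\pi s$ for $s\ge0$ and $|A_n|_2\le1$, Lemma~\ref{lem:resolvent}(3) also shows that
  \begin{equation}\label{eq:trace norm}
    \pi|A_n|_1-1\le2\int_1^\infty L_n\,\frac{\dd z}{z^2},\qquad\text{and}\qquad
    2\int_1^\infty L_n\,\frac{\dd z}{z^2}\le\pi|A_n|_1+C\quad\text{if }\alpha=0 .
  \end{equation}
  It remains to compare $D$ with the entropy.

  \textit{3. The upper bound.} Let $\alpha>0$ and $u_k:=\alpha z\langle(1+\alpha zQ_{k-1})^{-1}\xi_k,\xi_k\rangle$. Lemma~\ref{lem:resolvent}(1) gives $\alpha b_k\le u_k$, and $u_k\le\alpha$ whenever $b_k\ne0$. Thus $\alpha b_k\le(1+\alpha)\log(1+u_k)$. As $\prod_k(1+u_k)=\det(1+\alpha zQ_n)$, the eigenvalues $\lambda_j\le1$ of $Q_n$ satisfy
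  \begin{align*}
    D&\le\frac{1+\alpha}{\alpha}\sum_j\int_1^\infty\log(1+\alpha\lambda_jz)\,\frac{\dd z}{z^2}
    =\frac{1+\alpha}{\alpha}\sum_j\Big(\log(1+\alpha\lambda_j)+\alpha\lambda_j\log\Big(1+\frac1{\alpha\lambda_j}\Big)\Big)\\
    &\le(1+\alpha)\sum_j\lambda_j\Big(1+\log\frac2\alpha+\log\frac1{\lambda_j}\Big)\le(1+\alpha)^2\Ent(Q_n)+C_\alpha .
  \end{align*}
  The last step uses~\eqref{eq:gibbs} with $\eps=\alpha$. Together with~\eqref{eq:master} and~\eqref{eq:trace norm} this proves~\eqref{eq:upper}.

  \textit{4. The lower bound.} Let $\alpha=0$ and $W:=1+V_{p,r}^2$. Choose $\eps>0$ with $\gamma/(1+\eps)>\max\{r,p/2\}$. For $z>1$, apply Lemma~\ref{lem:subspace} with exponent $\gamma/(1+\eps)$ and $\delta=z^{-1-\eps}$. Enlarge the range of the resulting projection by all $\xi_k$ with $z|\xi_k|^2>1/4$, of which there are at most $4z$. This gives a projection $P$ with $|(1-P)B_k|_\infty\le z^{-1-\eps}$ for all $k$ and $\rank P\le Kz^\gamma$, where $K:=C_{p,\gamma}W^\gamma\ge1$.

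  From $G_{k-1}\xi_k=\xi_k-zB_{k-1}G_{k-1}\xi_k$ and Lemma~\ref{lem:resolvent}(1) we deduce
  \begin{equation*}
    \langle G_{k-1}\xi_k,\xi_k\rangle\ge|(1-P)G_{k-1}\xi_k|^2\ge|(1-P)\xi_k|^2-2z^{-\eps}|\xi_k|^2 .
  \end{equation*}
  The same lower bound holds for $b_k/z$, because $(1-P)\xi_k=0$ when $z|\xi_k|^2>1/4$. Summing over $k$ yields $z^{-1}\sum_kb_k\ge\theta_{Kz^\gamma}(Q_n)-2z^{-\eps}$. By~\eqref{eq:tails} and $\tr Q_n\le1$,
  \begin{equation*}
    D\ge\frac1\gamma\int_K^\infty\theta_s(Q_n)\,\frac{\dd s}{s}-\frac2\eps\ge\frac1\gamma\big(\Ent(Q_n)-1-\log K\big)-\frac2\eps .
  \end{equation*}
  Now~\eqref{eq:lower} follows from~\eqref{eq:master} and~\eqref{eq:trace norm}.
\end{proof}

\subsection{Martingales}

From now on we work on a filtered probability space $(\Omega,\F,(\F_t)_{t\in[0,T]},\P)$ that satisfies the usual conditions. An $H$-valued semimartingale is a process $X=X_0+M+F$, where $M$ is a locally square integrable martingale and $F$ is adapted, c\`adl\`ag and of finite variation. Every local martingale is of this form; see~\cite{Metivier1982} for stochastic calculus in Hilbert spaces. The integral~\eqref{eq:lift} is $\cS_2$-valued, it satisfies Chen's relation, and $t\mapsto\XX_{0,t}$ is c\`adl\`ag in $\cS_2$. Integration by parts gives
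\begin{equation}\label{eq:parts}
  \XX_{s,t}=A_{s,t}+\tfrac12\big(X_{s,t}\otimes X_{s,t}-Q_{s,t}\big),\qquad A_{s,t}:=\tfrac12\big(\XX_{s,t}-\XX_{s,t}^*\big).
\end{equation}
Here $A$ is L\'evy's area and $Q$ is the operator quadratic variation, determined by $\langle Q_tv,v\rangle=[\langle X,v\rangle]_t$. The process $Q$ is increasing and c\`adl\`ag in $\cS_1$, with $Q_0=0$, $\Delta Q=\Delta X\otimes\Delta X$ and $\tr Q=[X]$.

\begin{theorem}\label{thm:bdg}
  Let $X$ be an $H$-valued local martingale and $\X=(X,\XX)$.
  \begin{enumerate}[leftmargin=0.8cm]
    \item For $p>2$ and $m\in[1,\infty)$,
    \begin{equation*}
      C_{p,m}^{-1}\,\E\big[\Ent(Q_T)^m\big]\le\E\big[\|\X\|_{p\var}^{2m}\big]\le C_{p,m}\,\E\big[\Ent(Q_T)^m\big].
    \end{equation*}
    \item If $\E[\tr Q_T]<\infty$, then for every $\eps\in(0,1)$,
    \begin{equation*}
      (1-\eps)\E[\Ent(Q_T)]-C_\eps\E[\tr Q_T]\le\pi\,\E\big[|A_{0,T}|_1\big]\le(1+\eps)\E[\Ent(Q_T)]+C_\eps\E[\tr Q_T].
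    \end{equation*}
    \item If $\E[\tr Q_T]<\infty$, then $\Ent(Q_T)<\infty$ almost surely on $\{|A_{0,T}|_1<\infty\}$.
  \end{enumerate}
\end{theorem}

To pass from stopping times to $p$-variation we use an argument of Zorin-Kranich~\cite{ZorinKranich2020}, which we include for completeness.

\begin{lemma}\label{lem:variation}
  Let $(\F_k)_{k\le n}$ be a filtration and let $\rho$ be a random pseudo-metric on $\{0,\dots,n\}$ such that $\rho(j,k)$ is $\F_k$-measurable for $j\le k$. For $p>2$, its $p$-variation $V$ satisfies
  \begin{equation*}
    \E[V^2]\lesssim_p\sup_{(\tau_i)}\E\Big[\sum_i\rho(\tau_{i-1},\tau_i)^2\Big],
  \end{equation*}
  where $(\tau_i)$ runs through the increasing sequences of $\{0,\dots,n\}$-valued stopping times.
\end{lemma}

\begin{proof}
  Let $O_k$ be the diameter of $\{0,\dots,k\}$. For $l\ge2$ let $\tau^l_0:=0$, and let $\tau^l_{i}$ be the first $k>\tau^l_{i-1}$ with $\rho(\tau_{i-1}^l,k)>2^{-l}O_k$, as long as one exists. Put $\Sigma_l:=\sum_i\rho(\tau^l_{i-1},\tau^l_i)^2$.

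  Given $j<k$ with $\rho(j,k)>0$, choose $l\ge2$ with $2^{1-l}O_k<\rho(j,k)\le2^{2-l}O_k$. By the triangle inequality, $(j,k]$ contains some $\tau^l_i$, and we take the last one. Then $O_k\le O_{\tau_i^l}+2^{1-l}O_k$, so $O_{\tau^l_i}\ge O_k/2$ and $\rho(j,k)\le8\rho(\tau^l_{i-1},\tau^l_i)$. Consequently
  \begin{equation*}
    \rho(j,k)^p\le64\,(2^{2-l}V)^{p-2}\rho(\tau^l_{i-1},\tau^l_i)^2 .
  \end{equation*}
  Disjoint intervals $(j,k]$ receive different pairs $(l,i)$. Hence $V^2\le64\sum_{l\ge2}2^{(2-l)(p-2)}\Sigma_l$, and we take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdg}]
  \textit{1. Discrete time, first moments.} Let $(x_k)_{k\le n}$ be a square integrable martingale in $\R^d$ with $x_0=0$. We use the notation of Theorem~\ref{thm:pathwise} and put $q:=\tr Q_n$. The BDG inequality in $\cS_2$ and Doob's inequality give
  \begin{equation*}
    \E\big[\max_k|A_k|_2\big]\lesssim\E\big[\max_k|x_k|\,q^{1/2}\big]\lesssim\E[q].
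  \end{equation*}
  Thus $\E[\Lambda_n]\lesssim\E[q]$, and another application of BDG gives $\E[|N^\alpha|]\lesssim\E[\Lambda_n]\lesssim\E[q]$. By~\eqref{eq:upper},
  \begin{equation}\label{eq:mean upper}
    \pi\E[|A_n|_1]\le(1+\eps)\E[\Ent(Q_n)]+C_\eps\E[q].
  \end{equation}
  For stopping times $\sigma\le\tau$, the martingale $k\mapsto x_{\min\{k,\tau\}}-x_{\min\{k,\sigma\}}$ has area $A_{\sigma,\tau}$ and quadratic variation $Q_\tau-Q_\sigma$. Applying the preceding bounds to it, we find
  \begin{equation*}
    \E[\rho_2(\sigma,\tau)^2]\lesssim\E[\tr(Q_\tau-Q_\sigma)],\qquad\E[\rho_1(\sigma,\tau)^2]\lesssim\E[\Ent(Q_\tau-Q_\sigma)].
  \end{equation*}
  Since the trace is additive and the entropy is superadditive, Lemma~\ref{lem:variation} yields
  \begin{equation}\label{eq:mean variation}
    \E[V_{p,2}^2]\lesssim_p\E[q],\qquad\E[V_{p,1}^2]\lesssim_p\E[\Ent(Q_n)].
  \end{equation}

  We now use~\eqref{eq:lower} twice. With $r=2$, $p=\gamma=3$ and $\log(2+u)\le1+u$, it gives
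  \begin{equation}\label{eq:positive part}
    \E\Big[\Big(\tfrac13\Ent(Q_n)-\pi|A_n|_1\Big)^+\Big]\lesssim\E[q].
  \end{equation}
  Next take $r=1$, $p=2+\eps/2$ and $\gamma=1+\eps/2$. We have $\log(2+u)\le\eta u+C_\eta$ for every $\eta>0$. For sufficiently small $\eta=\eta(\eps)$, the second bound in~\eqref{eq:mean variation} leads to
  \begin{equation}\label{eq:mean lower}
    \pi\E[|A_n|_1]\ge(1-\eps)\E[\Ent(Q_n)]-C_\eps\E[q].
  \end{equation}

  \textit{2. Discrete time, higher moments.} The estimates \eqref{eq:mean variation} and~\eqref{eq:positive part} hold conditionally on $\F_k$ for the increments after time $k$, as one sees by multiplying these increments by indicators of sets in $\F_k$. We combine them with the Garsia-Neveu lemma~\cite[VI.99]{Dellacherie1982}: if $0=U_0\le\dots\le U_n$ is adapted and $\E[U_n-U_{k-1}|\F_k]\le\E[\zeta|\F_k]$ for $1\le k\le n$, then $\|U_n\|_{L^m}\le m\|\zeta\|_{L^m}$ for $m\ge1$.

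  First let $U_k$ be the $p$-variation of $\rho_1$ on $\{0,\dots,k\}$. Then $U_n-U_{k-1}$ is at most $|\xi_k|$ plus the $p$-variation on $\{k,\dots,n\}$. So we may take $\zeta=C_p\max_k\E[\Ent(Q_n)|\F_k]^{1/2}$. The lemma with exponent $2m$ and Doob's inequality give, for $m>1$,
  \begin{equation}\label{eq:moment upper}
    \E[V_{p,1}^{2m}]\lesssim_{p,m}\E[\Ent(Q_n)^m].
  \end{equation}
  For $m=1$ this is~\eqref{eq:mean variation}. Second, let $U_k:=\Ent(Q_k)$. Lemma~\ref{lem:entropy}(1) shows $U_n-U_{k-1}\le\Ent(Q_n-Q_k)+3q$. By~\eqref{eq:positive part} we may take $\zeta=C(\max_k|A_{k,n}|_1+q)$, and therefore
  \begin{equation}\label{eq:moment lower}
    \E[\Ent(Q_n)^m]\lesssim_m\E\big[\max_k|A_{k,n}|_1^m+q^m\big],\qquad m\ge1.
  \end{equation}

  \textit{3. Continuous time, finite dimension.} If $\E[(\tr Q_T)^m]=\infty$, all terms in (1) are infinite by BDG. So assume that this moment is finite, and let $\dim H<\infty$. Sample $X-X_0$ along the dyadic partitions of $[0,T]$. The left-point step approximations converge pointwise to $X_-$, with error at most $2\sup_t|X_{0,t}|$. By BDG and dominated convergence, the discrete iterated integrals converge to $\XX$ in $L^m$, uniformly over pairs of partition points. By~\eqref{eq:parts}, the discrete areas and quadratic variations converge in the same sense. In a fixed finite dimension, all norms are equivalent and $\Ent$ is Lipschitz continuous. Hence \eqref{eq:mean upper}, \eqref{eq:positive part}, \eqref{eq:mean lower} and~\eqref{eq:moment lower} pass to the limit.

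  By right-continuity, the $p$-variation of $(s,t)\mapsto\max\{|X_{s,t}|,|A_{s,t}|_1^{1/2}\}$ can be computed on dyadic points. So~\eqref{eq:moment upper} passes to the limit by Fatou's lemma. To obtain (1), use~\eqref{eq:parts}, the bounds $|A_{s,t}|_1\le|\XX_{s,t}|_1$ and $\sum_{[s,t]\in\cP}|Q_{s,t}|_1=\tr Q_T\le\Ent(Q_T)$, and the BDG inequality $\E[(\tr Q_T)^m]\lesssim_m\E[\sup_t|X_{0,t}|^{2m}]$.

  \textit{4. Infinite dimension.} Apply Step~3 to $P_NX$. For $Z\in\cS_2$ we have $|P_NZP_N|_1\uparrow|Z|_1$, and $\Ent(P_NQ_TP_N)\uparrow\Ent(Q_T)$ by Lemma~\ref{lem:entropy}(2). Monotone convergence proves (1) and (2). On the event $\{\Ent(Q_T)=\infty,\,|A_{0,T}|_1<\infty\}$, the integrand in~\eqref{eq:positive part} for $P_NX$ tends to infinity. By Fatou's lemma this event is null, which proves (3).
\end{proof}

\begin{remark}
  In $\R^d$ one has $\tr Q\le\Ent(Q)\le(1+\log d)\tr Q$. Theorem~\ref{thm:bdg}(1) therefore recovers the BDG inequality for It\^o rough paths~\cite{Friz2018} for exponents $2m\ge2$, and shows that the squared norm costs a factor of order at most $\log d$. This order is attained: by (2), standard Brownian motion in $\R^d$ satisfies $\E[|A_{0,1}|_1]\sim\pi^{-1}d\log d$ as $d\to\infty$.
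\end{remark}

\subsection{Semimartingales}

We can now prove the main result. It requires no integrability and no restriction on the jumps.

\begin{theorem}\label{thm:semimartingales}
  Let $X$ be an $H$-valued semimartingale and let $\XX$ be given by~\eqref{eq:lift}. The following three events coincide up to null sets:
  \begin{enumerate}[leftmargin=0.8cm,label=\textup{(\alph*)}]
    \item $\Ent(Q_T)<\infty$,
    \item $\XX_{0,T}$ is of trace class,
    \item $(X,\XX)\in\mathcal W^p([0,T];H)$ for every $p\in(2,3)$.
  \end{enumerate}
  On this event, along any sequence of deterministic partitions with mesh tending to zero, the left-point Riemann sums $\sum_{[s,t]\in\cP}X_{0,s}\otimes X_{s,t}$ converge to $\XX_{0,T}$ in trace norm, in probability.
\end{theorem}

\begin{proof}
  \textit{1. Removing the finite variation part.} Write $X=X_0+M+F$, and let $\MM$ be the iterated integral of $M$. Integration by parts gives
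  \begin{equation}\label{eq:perturbation}
    \XX_{s,t}-\MM_{s,t}=\int_{(s,t]}(X_{u-}-X_s)\otimes\dd F_u+\int_{(s,t]}\dd F_u\otimes M_{u,t}.
  \end{equation}
  These are Bochner-Stieltjes integrals in $\cS_1$. Their norms are bounded by the variation of $F$ on $[s,t]$ times the oscillations of $X$ and $M$ on $[s,t]$. Hence (b) for $X$ is equivalent to (b) for $M$. By the Cauchy-Schwarz inequality, (c) for $M$ implies (c) for $X$. Dominated convergence in~\eqref{eq:perturbation} also gives
  \begin{equation}\label{eq:perturbation sums}
    \sum_{[s,t]\in\cP}|\XX_{s,t}-\MM_{s,t}|_1\to0\quad\text{as the mesh of $\cP$ tends to zero.}
  \end{equation}

  Let $v$ be the total variation of $F$. The $j$-th largest jump of $F$ has size at most $v/j$. So the quadratic variation $Q_T^F=\sum\Delta F\otimes\Delta F$ satisfies $\theta_s(Q^F_T)\le v^2/s$ and has finite entropy. Since $Q_T\le2Q^M_T+2Q^F_T$ and $Q_T^M\le2Q_T+2Q_T^F$, Lemma~\ref{lem:entropy}(1) shows that (a) for $X$ is equivalent to (a) for $M$. Clearly (c) implies (b). It remains to prove (b)$\Rightarrow$(a)$\Rightarrow$(c) and the last assertion for $X=M$. By localization we may assume $\E[\tr Q_T]<\infty$.

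  \textit{2. The two implications.} The implication (b)$\Rightarrow$(a) is Theorem~\ref{thm:bdg}(3). For the other one, let $L\in\N$ and let $\tau$ be the minimum of $T$ and $\inf\{t:\Ent(Q_t)>L\}$. Lower semicontinuity gives $\Ent(Q_{\tau-})\le L$, and so $\Ent(Q_\tau)\le L+2\tr Q_T$ is integrable. By Theorem~\ref{thm:bdg}(1) and the comment after Definition~\ref{def:rough path}, the stopped process $X^\tau$ satisfies (c) almost surely. On $\{\Ent(Q_T)\le L\}$ we have $\tau=T$. Letting $L\to\infty$ proves (a)$\Rightarrow$(c).

  \textit{3. Riemann sums.} By the same stopping we may assume $\E[\Ent(Q_T)]<\infty$. The error of the Riemann sum is $Z:=\sum_{[s,t]\in\cP}\XX_{s,t}$, which tends to zero in $\cS_2$ in probability. Decomposing $Z=P_NZ+P_N^\perp ZP_N+P_N^\perp ZP_N^\perp$, we get
  \begin{equation*}
    |Z|_1\le2(\rank P_N)^{1/2}|Z|_2+\sum_{[s,t]\in\cP}|P_N^\perp\XX_{s,t}P_N^\perp|_1 .
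  \end{equation*}
  Apply Theorem~\ref{thm:bdg}(1) to $P_N^\perp X$ on each interval and use superadditivity. The expectation of the last sum is then at most $C\,\E[\Ent(P_N^\perp Q_TP_N^\perp)]$, uniformly in $\cP$. By Lemma~\ref{lem:entropy}(2), this bound tends to zero as $N\to\infty$.
\end{proof}

\begin{remark}
  By~\eqref{eq:parts}, the criterion only concerns L\'evy's area. It therefore applies equally to the Stratonovich and Marcus lifts $\XX_{s,t}+\frac12Q_{s,t}$. It does not exclude the non-canonical lifts provided by the extension theorem of Lyons and Victoir~\cite{Lyons2007}. An earlier obstruction in the projective norm is due to Victoir~\cite{Victoir2004} and concerns free Brownian motion. Our arguments use the Hilbert space structure throughout, and they do not settle the corresponding problem in other Banach spaces.
\end{remark}

\subsection{L\'evy processes}

Let $X$ be an $H$-valued L\'evy process with Gaussian covariance operator $\Gamma$ and L\'evy measure $\nu$. Then $Q_T=T\Gamma+\sum_{t\le T}\Delta X_t\otimes\Delta X_t$. For $s\ge1$ set
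\begin{equation*}
  \Gamma_s:=\Gamma+\int_{\{|x|^2\le1/s\}}x\otimes x\;\nu(\dd x).
\end{equation*}

\begin{corollary}\label{cor:levy}
  If
  \begin{equation}\label{eq:levy test}
    \int_1^\infty\theta_s(\Gamma_s)\,\frac{\dd s}{s}<\infty,
  \end{equation}
  then almost surely $(X,\XX)\in\mathcal W^p([0,T];H)$ for every $p\in(2,3)$. Otherwise $\XX_{0,T}$ is almost surely not of trace class. In particular, a Wiener process whose covariance has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ has an It\^o rough path lift if and only if $\sum_j\lambda_j\log j<\infty$.
\end{corollary}

\begin{proof}
  Let $Q^{(s)}$ be obtained from $Q_T$ by omitting the jumps with $|\Delta X_t|^2>1/s$. Then $\E[Q^{(s)}]=T\Gamma_s$, and at most $s\tr Q_T$ jumps are omitted. By~\eqref{eq:tails},
  \begin{equation*}
    \theta_{s(1+\tr Q_T)}(Q_T)\le\theta_s(Q^{(s)})\qquad\text{and}\qquad\E[\theta_s(Q^{(s)})]\le T\theta_s(\Gamma_s).
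  \end{equation*}
  So~\eqref{eq:levy test} implies $\Ent(Q_T)<\infty$ almost surely.

  Conversely, put $Z_s:=Q^{(s^3)}-T\Gamma_{s^3}$. The isometry for compensated Poisson integrals gives
  \begin{equation*}
    \E[|Z_s|_2^2]=\E[(\tr Z_s)^2]=T\int_{\{|x|^2\le s^{-3}\}}|x|^4\,\nu(\dd x)\lesssim_{T,\nu}s^{-3}.
  \end{equation*}
  Again by~\eqref{eq:tails},
  \begin{equation*}
    \theta_s(Q_T)\ge\theta_s(Q^{(s^3)})\ge T\theta_{s^3}(\Gamma_{s^3})-|\tr Z_s|-\sqrt s\,|Z_s|_2 .
  \end{equation*}
  The last two terms are almost surely integrable against $\dd s/s$ on $[1,\infty)$. Hence $\Ent(Q_T)=\infty$ almost surely if~\eqref{eq:levy test} fails. Theorem~\ref{thm:semimartingales} completes the proof.
\end{proof}

\begin{remark}
  Condition~\eqref{eq:levy test} holds if $\Ent(\Gamma)<\infty$ and $\int_{\{|x|\le1\}}|x|^2\log(1/|x|)\,\nu(\dd x)<\infty$. The eigenvalues $\lambda_j=j^{-1}\log(j+1)^{-a}$ define a Wiener process in $H$ for every $a>1$, and it has an It\^o rough path lift exactly when $a>2$.
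\end{remark}

\subsection{Stochastic flows}

Let $X$ be a continuous $H$-valued semimartingale and let $E$ be a separable Hilbert space. For a Lipschitz map $f\colon E\to L(H,E)$, the It\^o equation
\begin{equation}\label{eq:sde}
  Y_t=y+\int_0^tf(Y_s)\d X_s
\end{equation}
has a unique solution $Y^y$ for each $y\in E$, see~\cite{Metivier1982}. We say that~\eqref{eq:sde} has a \emph{continuous flow} if versions of these solutions can be chosen so that $y\mapsto Y^y$ is almost surely continuous from $E$ to $C([0,T];E)$. In finite dimensions this follows from Kolmogorov's continuity criterion~\cite{Kunita1990}. That argument is not available in infinite dimensions, and Skorohod~\cite{Skorohod1984} gave a linear equation with cylindrical noise that has no continuous flow. We write $C_b^k$ for the bounded maps with bounded continuous Fr\'echet derivatives up to order $k$.

\begin{theorem}\label{thm:flows}
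  For a continuous $H$-valued semimartingale $X$ the following are equivalent:
  \begin{enumerate}[leftmargin=0.8cm]
    \item $\Ent(Q_T)<\infty$ almost surely.
    \item Equation~\eqref{eq:sde} has a continuous flow for every separable Hilbert space $E$ and every $f\in C_b^3(E;L(H,E))$.
  \end{enumerate}
  Moreover, there is a single $f\in C_b^\infty$, depending only on $H$, for which~\eqref{eq:sde} has no continuous flow whenever \textup{(1)} fails.
\end{theorem}

\begin{proof}
  \textit{1. Sufficiency.} Let $g(y)\in L(\cS_1,E)$ be the extension of the bounded bilinear map $(v,w)\mapsto(Df(y)[f(y)v])w$. We use Lyons' theorem~\cite{Lyons1998} in the form given in~\cite[Chapter~8]{Friz2020}, which applies after a reparametrization of time. For a continuous rough path in $\mathcal W^p([0,T];H)$, $p\in(2,3)$, and $f\in C_b^3$, the rough differential equation has a unique solution $Y$. It depends continuously on $y$, is the limit of the second order Euler scheme, and satisfies
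  \begin{equation}\label{eq:rde}
    Y_t=y+\lim_{\cP}\sum_{[u,v]\in\cP}\big(f(Y_u)X_{u,v}+g(Y_u)\XX_{u,v}\big)
  \end{equation}
  along partitions of $[0,t]$ with vanishing mesh. Under (1), Theorem~\ref{thm:semimartingales} allows us to apply this for all $y$ outside one null set. The resulting processes are continuous and adapted. To see that they solve~\eqref{eq:sde}, it suffices to show that the sum of the second terms in~\eqref{eq:rde} tends to zero in probability.

  Write $X=X_0+M+F$ with $M$ and $F$ continuous. By~\eqref{eq:perturbation sums} we may replace $\XX$ by $\MM$. The process $e_t:=\Ent(Q^M_t)$ is finite, and it is continuous by dominated convergence in~\eqref{eq:tails}. After stopping we may assume that it is bounded. By Theorem~\ref{thm:bdg}(1), $\MM_{u,v}$ is square integrable in $\cS_1$, and $\E[\MM_{u,v}|\F_u]=0$. Orthogonality of martingale differences in $E$ and superadditivity give
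  \begin{equation*}
    \E\bigg[\Big|\sum_{[u,v]\in\cP}g(Y_u)\MM_{u,v}\Big|^2\bigg]\lesssim_f\sum_{[u,v]\in\cP}\E\big[\Ent(Q^M_{u,v})^2\big]\le\E\Big[e_T\max_{[u,v]\in\cP}(e_v-e_u)\Big]\to0 .
  \end{equation*}

  \textit{2. Necessity.} Choose finite rank contractions $(U_j)_{j\in\N}$ on $H$ that include, for each $N$, a dense subset of the contractions of the form $P_NUP_N$. Then
  \begin{equation}\label{eq:norming}
    \sup_j|\tr(U_jZ)|=\sup_N|P_NZP_N|_1=|Z|_1\qquad\text{for all }Z\in\cS_2.
  \end{equation}
  Let $E:=\ell^2\oplus\ell^2(H)\oplus\ell^2$, and let $\chi$ be a smooth compactly supported function equal to one on $[0,1]$. For $(a,b,c)\in E$ and $v\in H$ define
  \begin{equation*}
    f(a,b,c)v:=\chi(|a|^2+|b|^2)\,\Big(0,\ (a_jU_jv)_{j},\ (\langle b_j,v\rangle)_{j}\Big).
  \end{equation*}
  Then $f\in C_b^\infty(E;L(H,E))$. Let $y_{\eps,j}\in E$ have $a_j=\eps$ and all other coordinates zero. On the event $\{\eps^2(1+\sup_t|X_{0,t}|^2)<1\}$, the solution started at $y_{\eps,j}$ is not affected by the cutoff, and almost surely
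  \begin{equation*}
    b_j(t)=\eps\,U_jX_{0,t},\qquad c_j(T)=\eps\int_0^T\langle U_jX_{0,t},\dd X_t\rangle=\eps\tr(U_j\XX_{0,T}).
  \end{equation*}
  Suppose that there is a continuous flow. Outside one null set, it satisfies these identities for all $j$ and all rational $\eps>0$, and $y\mapsto Y_T^y$ is bounded on a ball of random radius around the origin. Since $|y_{\eps,j}|=\eps$, choosing $\eps$ small gives $\sup_j|\tr(U_j\XX_{0,T})|<\infty$. By~\eqref{eq:norming}, $\XX_{0,T}$ is almost surely of trace class, and Theorem~\ref{thm:semimartingales} yields (1).
\end{proof}

\begin{remark}~
  \begin{enumerate}[leftmargin=0.8cm]
    \item Theorem~\ref{thm:flows} shows that the entropy condition is not a limitation of rough path theory. When it fails, no other method can produce continuous flows for all smooth equations.
    \item When the entropy is finite, Lyons' theorem solves $\dd Y=f(Y)\d\X$ for $f\in C_b^3$ in an arbitrary Banach space $E$. No assumption on the type or the UMD property of $E$ is needed.
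  \end{enumerate}
\end{remark}

\end{document}
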